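# Superpolynomially slow heating in the periodically driven quantum O(N) lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the energy absorbed by the lattice $O(N)$ model with a modulated mass. The bounds concern the exact quantum dynamics, in any dimension and at any coupling, drive amplitude and frequency. Simulations at next-to-leading order in $1/N$ have suggested that the energy density grows as $\epsilon\sim t^{1/2}$, which means a doubling time of order $\epsilon^2$. For $N=1$ we prove that the doubling time of a Gibbs state exceeds every power of $\epsilon$, uniformly in the volume. On a finite lattice, the energy of this model grows more slowly than every power of $t$, also from the ground state. For each $N\ge2$ we prove the volume-independent bound for states that are locally arbitrarily close to Gibbs states. Algebraic heating is therefore not a universal property of hot, locally thermal states at any finite $N$.

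---

Heating limits the lifetime of phases created by a periodic drive. For spins and fermions it is exponentially slow at high frequency [1]. Those theorems need bounded local energies and a fast drive, so they do not apply to bosonic fields driven inside their band.

The $O(N)$ model is a standard test case for that regime. Its energy stays bounded at $N=\infty$ [2]. Weidinger and Knap [3] included $1/N$ corrections numerically and found a prethermal plateau followed by algebraic growth. They suggested a universal exponent $1/2$ and asked how it fits with eigenstate thermalization. Plateaus at moderate frequency were later studied in the classical $\phi^4$ chain by simulation and multiple-scale analysis [4].

Two lines of rigorous work come closest to the problem. Subpolynomial energy growth is known for a single driven anharmonic oscillator with one or two components [5]. For undriven lattices, De Roeck and Huveneers [6] and Bols and De Roeck [7] showed that thermal fluctuations act as disorder. They block equilibrium energy transport to all orders in rotor, nonlinear Schrödinger and Bose–Hubbard type models. Poor transport was also anticipated for $\phi^4$-type chains [8].

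In this work we show that thermal disorder also blocks heating. The mechanism is that of Refs. [6,7]. We establish it for the driven quantum $\phi^4$ lattice, where no stationary state is available to control the evolution. The resulting plateau outlasts the doubling time of every algebraic heating law.

***Model.—*** Each site of a $d$-dimensional torus $\Lambda$ carries conjugate fields $\phi_x,\pi_x$ with $N$ components. The Hamiltonian is $H(t)=H_0+V(t)$, with

$$H_0=\sum_x h_x,\qquad h_x=\tfrac12\pi_x^2+\lambda_N|\phi_x|^4,\qquad V(t)=\sum_x\tfrac{m^2(t)+2d}{2}|\phi_x|^2-\sum_{\langle xy\rangle}\phi_x\cdot\phi_y, \tag{1}$$

and $\lambda_N=\lambda/(4!N)>0$. This is the model of Ref. [3], with a lattice in place of a momentum cutoff. We allow any $m^2(t)$ that is bounded together with all its derivatives, such as $m_0^2-A\cos\Omega t$. The energy density is $\epsilon(t)=\langle H(t)\rangle_t/|\Lambda|$.

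For $N=1$ the levels of $h_x$ are labelled by $n_x\ge0$. For $N\geq2$ they carry a radial label $n_x$ and an angular momentum $\ell_x$. A *configuration* is a choice of labels at all sites.

For $N=1$, call a state *hot at scale $T$* if it has the following two properties, with a fixed $\gamma\in(0,3/4]$.

- **(H1)** $\langle h_x^j\rangle\le C_jT^j$ for all $x$ and $j$.
- **(H2)** For every set of sites $X$ and all intervals $J_x$ of length $T^{3/4-\gamma}$, one has $\mathbb P(n_x\in J_x\ \forall x\in X)\le C_{|X|}T^{-\gamma|X|}$.

Typical labels are of order $T^{3/4}$, and (H2) says that they are spread over that range. A hot state may be pure, inhomogeneous or far from equilibrium. The Gibbs state of $H(0)$ at high temperature $T$ is hot, uniformly in the volume (Supplement C).

Constants $C$ may depend on the model, on the constants above and on the exponents chosen below. They never depend on $T$ or on the volume. *Negligible* means $O(T^{-j})$ for every $j$. The letter $K$ denotes a positive integer, and $T$ is taken large.

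***Resonant normal form.—*** Two lemmas, proved in Supplements A and B for all $N$, reduce the dynamics to a question about configurations. The first removes the dependence on the volume.

**Lemma 1.** *Assume (H1) at time zero. Then $\langle h_x^j\rangle_t\le C_j(T+t^4)^j$. Let $O$ act on one site, with $\|O\|\le1$, and let $t\le T^K$. Then $\langle O\rangle_t$ changes negligibly if the sums in (1) are restricted to the ball of radius $T^{3K+3}$ around that site.*

The second removes all transitions that fail to conserve $H_0$ approximately. It uses the scales

$$\delta=T^{-\eta},\qquad R=T^\kappa,\qquad \omega=T^{1/4}R^{1/3},\qquad 0<\kappa\le\eta. \tag{2}$$

Thus $\omega$ is slightly larger than a typical oscillator frequency, and $\omega^4$ is slightly larger than a typical energy.

A *jump* takes one site from energy $E$ to $E'$, with $|E-E'|\le R(1+\min(E,E'))^{1/4}$, and changes $\ell$ by at most one. An operator $A$ *moves* an observable $X$ by at most $w$ if $\|\mathbf 1(\mathrm{dist}(X,J)>w)\,A\,\mathbf 1(X\in J)\|$ is negligible, uniformly in intervals $J$.

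**Lemma 2.** *For every $K$ there are $r$ and $\eta_0\in(0,1/16]$ with the following property. Let $\eta\le\eta_0$, and let $U(t)$ be the propagator on a set $B$ of at most $T^K$ sites. There are Hermitian operators $S(t)$ and $Z(t)$ on the subspace where all $h_x\le4\omega^4$ such that:*

*(a) $Z$ connects two configurations only if their $H_0$ energies differ by at most $\delta\omega$, and they are related by at most $2r$ jumps within a connected set of at most $r+1$ sites.*

*(b) $e^{\pm iS}$ moves each $h_x$ by at most $\omega^3$ and each $\ell_x$ by at most $\omega^2$.*

*(c) Let $U_Z$ be generated by $H_0+Z$, and put $W(t)=e^{-iS(t)}U_Z(t)e^{iS(0)}$. Let $G$ be a projection such that $\mathbf 1(\max_xh_x>2\omega^4)W(t)G$ is negligible for $t\le T^K$. Then $\|(U(t)-W(t))G\|\le T^{-K}$ for these times.*

The operator $Z$ is neither small nor static. It contains the resonant processes, which do exchange energy with the drive. We will show that they saturate.

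***Dynamics of the energy density.—*** We prove three results.

**Theorem 1 (plateau).** *Let $N=1$. For every $K$ there are $c>0$ and $T_0$, independent of the volume, such that every state that is hot at a scale $T\ge T_0$ satisfies*

$$|\epsilon(t)-\epsilon(0)|\le T^{1-c}\qquad\text{for }0\le t\le T^K. \tag{3}$$

*The same bound holds for each local energy $\langle h_x\rangle_t$.*

By (H1) and (H2), $\epsilon(0)$ lies between two positive multiples of $T$. The time needed to absorb any fixed fraction of the energy therefore exceeds every power of $\epsilon(0)$.

**Theorem 2 (late times).** *Let $N=1$.*

*(a) On a fixed finite lattice, let all moments of $H_0$ be finite initially, as they are in the ground state and in Gaussian states. Then $\epsilon(t)\le C_\alpha(1+t)^\alpha$ for every $\alpha>0$. Here $C_\alpha$ depends on the lattice and the state.*

*(b) In the thermodynamic limit, suppose that the evolving state is hot at some times $t_j\to\infty$, with $\gamma$ and the constants independent of $j$ and of the volume. Then $\epsilon(t)=t^{\alpha+o(1)}$ is impossible for every $\alpha>0$.*

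**Theorem 3 (all $N$).** *Let $N\ge2$. For every $K$ and $\sigma\in(0,1)$ there are $c>0$ and $T_0$ such that, for $T\ge T_0$, every torus carries a translation- and $O(N)$-invariant state that satisfies (3). On each set $X$, this state is within $\sigma|X|$ in trace norm of the Gibbs state of $H(0)$ at temperature $T$.*

Theorem 3 is proved in Supplement D. In the next three sections $N=1$.

***Resonant clusters.—*** The levels of the quartic oscillator obey $E_n=c_0(n+\frac12)^{4/3}+O(1)$ [9]. Define the frequency $\nu(n)=\frac43c_0n^{1/3}$. Then

$$E_{n+k}-E_n=k\,\nu(n)+O(k^2),\qquad \nu(n)=c_1E_n^{1/4}+O(1), \tag{4}$$

and a jump changes $n$ by at most $CR$. For a configuration $n$, write $\nu(n)$ for its vector of frequencies.

Call an integer vector $k\ne0$ *admissible* if $|k|_\infty\le CR$ and its support lies in a connected set of at most $r+1$ sites. By Lemma 2(a) and (4), every transition $n\to n+k$ caused by $Z$ has admissible $k$. It also satisfies $|k\cdot\nu|\le2\delta\omega$ at both ends.

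The next lemma confines chains of such transitions. Induction on the number of resonances goes back to Nekhoroshev [10], and the sign argument is related to bounds on scaled projections [11]. Only monotonicity of $\nu$ is used. This matters because a large lattice contains cold sites, where $\nu$ is much steeper than elsewhere.

**Lemma 3.** *Consider a chain from $n$ to $n'$ in $\mathbb N_0^M$. Suppose each step $k$ has $|k|_\infty\le CR$, and $|k\cdot\nu|\le\Delta$ at both of its ends. Then $|\nu(n')-\nu(n)|_\infty\le CR^{b}\Delta$, where $b$ depends only on $M$.*

*Proof.* Let $D_s$ be the supremum of $|\nu(n')-\nu(n)|_\infty$ over chains whose steps span at most $s$ dimensions, so that $D_0=0$. Take a chain whose steps span a space $F$ of dimension $s$.

Read the chain forwards and select each step that raises the dimension of the span. These steps form a basis of $F$. The part of the chain preceding any one of them spans fewer than $s$ dimensions. Each basis vector therefore satisfies

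$$|k\cdot\nu(n)|\le\Delta':=\Delta+CRD_{s-1}.$$

Reading backwards gives a second basis, with $|k\cdot\nu(n')|\le\Delta'$.

Put $y=n'-n$ and $v=\nu(n')-\nu(n)$. Choose signs $\sigma_z=\pm1$ with $\sigma_zy_z\ge0$. Monotonicity gives $\sigma_zv_z\ge0$. Fix $x$ with $y_x\neq0$. The polyhedron

$$\{g\in F:\ \sigma_zg_z\ge0\ \text{for all }z,\ \ \sigma_xg_x\ge1\}$$

contains $y$ and contains no line, so it has a vertex $g$.

The coordinates of $g$ in the first basis solve a nonsingular integer system with entries at most $CR$ and right-hand sides 0 or 1. By Cramer's rule they are at most $CR^M$. The same argument applies to the second basis. All terms of $g\cdot v$ are nonnegative, so

$$|v_x|\le g\cdot v=g\cdot\nu(n')-g\cdot\nu(n)\le CR^M\Delta'.$$

Hence $D_s\le CR^{M+1}(\Delta+D_{s-1})$. Iterate up to $s=M$. ∎

An admissible $k$ is *resonant* at $n$ if $|k\cdot\nu(n)|\le\delta^{1/2}\omega$, and *nearly resonant* if $|k\cdot\nu(n)|\le2\delta^{1/2}\omega$. Link two sites if they lie in the support of a common resonant vector. The connected components are the *clusters* of $n$.

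A *$q$-string* is a sequence of $q$ admissible vectors in which each support after the first meets the union of the earlier supports and also contains a new site. Every cluster with more than $M=q(r+1)$ sites contains a $q$-string of resonant vectors, obtained by adding one vector at a time.

Let $G$ project onto the configurations in $B$ that have all $h_x\le\omega^4$ and no $q$-string of nearly resonant vectors.

**Proposition 4.** *Fix $K$, $\eta\le\eta_0$ and $q$, and then take $\kappa$ small enough. Put $w=\delta^{1/2}\omega^4$. For $|B|\le T^K$, $t\le T^K$, every site $x$ and every interval $J$,*

$$\big\|\mathbf 1(\mathrm{dist}(h_x,J)>w)\,U(t)\,\mathbf 1(h_x\in J)\,G\big\|\le2T^{-K}. \tag{5}$$

*Proof.* We follow the three factors of $W(t)$.

First, up to a negligible error, $e^{iS(0)}G$ has its range in configurations with no resonant $q$-string. To see this, fix a string and divide the energies of its at most $M$ sites into boxes of side $\omega^3$. By Lemma 2(b), each box is mapped into its $\omega^3$-neighbourhood. By (4), $k\cdot\nu$ varies over that neighbourhood by at most $CR\omega^{3/4}<\delta^{1/2}\omega$. So a vector that was not nearly resonant does not become resonant. There are only polynomially many boxes and strings, so the total error is negligible.

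Second, let $n$ have no resonant $q$-string, so that its clusters have at most $M$ sites. Consider a path of $Z$-transitions starting at $n$. We claim that every step is resonant at $n$.

Suppose this holds up to some point of the path. Each step so far lies within one cluster. Lemma 3, applied to each cluster with $\Delta=2\delta\omega$, shows that no frequency has changed by more than $CR^b\delta\omega$. The next step then satisfies

$$|k\cdot\nu(n)|\le CR^{b+1}\delta\omega\le\delta^{1/2}\omega$$

for small $\kappa$. This proves the claim.

The evolution $U_Z$ only connects configurations joined by such paths. At all times it therefore changes each $h_x$ by at most $CR^b\delta\omega^4$.

Third, $e^{-iS(t)}$ moves each $h_x$ by at most $\omega^3$. The total displacement is at most $2\omega^3+CR^b\delta\omega^4<w$. In particular all $h_x$ stay below $2\omega^4$, up to a negligible error. Lemma 2(c) now gives (5). ∎

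***Floquet prethermalization.—*** We now prove Theorem 1. Apply Proposition 4 with $K'=(d+2)(3K+3)$ in place of $K$. Take for $B$ the ball of Lemma 1 around a site $x$, so that $|B|\le T^{K'}$. The parameters are chosen in the following order:

1. $r$ and $\eta_0$ come from Lemma 2.
2. $\eta=\min(\eta_0,\gamma/3)$.
3. $q$ satisfies $q\eta/4\ge3K'+1$.
4. $\kappa$ is small enough for Proposition 4 and for $R^{2r+2}\le\delta^{-1/4}$.

We first show that the initial state lies almost entirely in the range of $G$. By (H1), the probability that some energy in $B$ exceeds $\omega^4=T^{1+4\kappa/3}$ is negligible. The remaining labels are at most $C\omega^3$. Divide them into at most $CRT^\gamma$ cells of length $T^{3/4-\gamma}$. Across a cell, $\nu$ varies by at most $CT^{1/4-\gamma/3}\le C\delta^{1/2}\omega/R$.

Fix a $q$-string $k^1,\dots,k^q$ with total support $X$. Pick a site $x_i$ in the support of $k^i$ that lies in no earlier support. Choose the cells of all other sites of $X$ first, and then those of $x_1,\dots,x_q$ in order.

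If $k^i$ is nearly resonant, the earlier choices confine $\nu(n_{x_i})$ to an interval of length $C\delta^{1/2}\omega$. This leaves at most $C\delta^{1/2}RT^\gamma$ cells for $x_i$. By (H2), the whole string is nearly resonant with probability at most $CR^{|X|}\delta^{q/2}$.

There are at most $C|B|R^{q(r+1)}$ strings, and $|X|\le q(r+1)$. A purification $\psi$ of the initial state therefore satisfies

$$\|(1-G)\psi\|^2\le CT^{K'}\big(R^{2r+2}\delta^{1/2}\big)^q+\text{negligible}\le T^{-2K'}. \tag{6}$$

Probabilities had to be estimated only at time zero. This is why no stationary state is needed.

Next split $G\psi$ according to whether $h_x\le E$ or $h_x>E$. Equations (5) and (6), together with Lemma 1, give on the whole torus

$$\mathbb P_t(h_x>E+w)\le\mathbb P_0(h_x>E)+CT^{-K'},\qquad \mathbb P_t(h_x<E-w)\le\mathbb P_0(h_x\le E)+CT^{-K'}.$$

Integrate over $E\le T^{4K+1}$. Larger energies contribute negligibly, by the moment bound of Lemma 1. Since $K'>4K+1$,

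$$|\langle h_x\rangle_t-\langle h_x\rangle_0|\le w+C\le T^{1-\eta/4}+C. \tag{7}$$

All local energies thus remain $O(T)$, and so $|\langle V\rangle_t|\le C|\Lambda|T^{1/2}$. This proves Theorem 1 with $c=\eta/5$. ∎

***Late-time heating.—*** For Theorem 2(a), take $q>|\Lambda|$. No $q$-string then exists, and the preceding proof does not use (H2). The initial state satisfies (H1) with the same constants for all $T\ge1$. Hence $\epsilon(t)\le\epsilon(0)+T$ for $t\le T^K$ and all large $T$. Choose $T=t^{1/K}$ with $K\ge1/\alpha$.

For part (b), suppose that $\epsilon(t)=t^{\alpha+o(1)}$. The scale $T_j$ at time $t_j$ is comparable to $\epsilon(t_j)$, so $T_j=t_j^{\alpha+o(1)}$. Theorem 1 can be restarted at $t_j$, because its constants depend on the drive only through uniform bounds. Taking $K\ge3/\alpha$ gives $\epsilon(t_j^2)\le2\epsilon(t_j)$ for large $j$. This contradicts the assumed growth. ∎

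Part (b) addresses, for $N=1$, the question raised in Ref. [3]. Algebraic heating cannot proceed through states with thermal local statistics. If it occurs, (H1) or (H2) must fail along every sequence of late times.

***Conclusions and Outlook.—*** In a hot $\phi^4$ lattice, resonances form small separate clusters. Each cluster detunes itself before it can absorb much energy or recruit its neighbours. This produces a plateau longer than any power of the energy density, without a fast or weak drive and without quenched disorder.

These results do not contradict the simulations of Ref. [3], which use a truncated $1/N$ expansion over a finite time. We have not estimated $T_0$, and it may be very large. Heuristically, relative frequency fluctuations are of order $N^{-1/2}$, so a large $N$ should postpone the plateau. A power law could then describe an intermediate window.

Two cases remain open.

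- If one starts from the ground state and takes the infinite-volume limit first, we have only the conditional statement of Theorem 2(b).
- For $N\ge2$ we do not treat the exact Gibbs state. Each site then has two frequencies, and the monotonicity behind Lemma 3 is lost.

### References

[1] T. Mori, T. Kuwahara, K. Saito, Phys. Rev. Lett. **116**, 120401 (2016); D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[2] A. Chandran, S. L. Sondhi, Phys. Rev. B **93**, 174305 (2016).

[3] S. A. Weidinger, M. Knap, arXiv:1609.09089; Sci. Rep. **7**, 45382 (2017).

[4] L. Correale, L. F. Cugliandolo, M. Schirò, A. Silva, arXiv:2401.03478.

[5] D. Bambusi, B. Grébert, A. Maspero, D. Robert, J. Eur. Math. Soc. **23**, 557 (2021); D. Bambusi, B. Langella, arXiv:2202.04505.

[6] W. De Roeck, F. Huveneers, arXiv:1305.5127 and arXiv:1308.6263.

[7] A. Bols, W. De Roeck, arXiv:1612.04731.

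[8] W. De Roeck, F. Huveneers, arXiv:1904.07742.

[9] B. Helffer, D. Robert, Duke Math. J. **49**, 853 (1982); Commun. Partial Differ. Equ. **7**, 795 (1982).

[10] N. N. Nekhoroshev, Russ. Math. Surv. **32**(6), 1 (1977).

[11] G. W. Stewart, Linear Algebra Appl. **112**, 189 (1989); M. J. Todd, Oper. Res. **38**, 1006 (1990).

[12] A. Maspero, D. Robert, J. Funct. Anal. **273**, 721 (2017).

[13] T. Kuwahara, T. V. Vu, K. Saito, Nat. Commun. **15**, 2520 (2024); A. Deuchert, J. Lampart, M. Lemm, arXiv:2505.13170.

[14] B. Nachtergaele, R. Sims, A. Young, J. Math. Phys. **60**, 061101 (2019).

[15] A. Bouzouina, D. Robert, Duke Math. J. **111**, 223 (2002).

[16] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chs. 7–8.

[17] M. B. Hastings, X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[18] F. J. Dyson, E. H. Lieb, B. Simon, J. Stat. Phys. **18**, 335 (1978).

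[19] Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005).

---

# Supplemental Material

### A. Moments and Locality

Give $\phi$ weight 1 and $\pi$ weight 2. Then $h$ has weight 4, and a commutator lowers the total weight by 3. We use two standard facts from the calculus of anharmonic oscillators [9].

- **(F1)** If a one-site polynomial $A$ has weight at most $a$, then $(1+h)^sA(1+h)^{-s-a/4}$ is bounded for every real $s$.
- **(F2)** A symmetric polynomial is bounded below if its top-weight symbol is positive away from the origin.

By (F1) and Hölder's inequality, a polynomial $A$ of weight $a\le4j$ on boundedly many sites satisfies

$$|\langle A\rangle|\le C\mu_j^{a/4j},\qquad \mu_j=\max_x\langle(1+h_x)^j\rangle. \tag{S1}$$

In finite volume the propagator exists and preserves the domains of all powers of $H_0$ [12].

*Proof of Lemma 1.* The commutator $[V,(1+h_x)^j]$ has weight at most $4j-1$. By (S1), $\mu_j$ grows at a rate of at most $C\mu_j^{1-1/4j}$. Thus $\mu_j(t)^{1/4j}\le C(T^{1/4}+t)$, both on the torus and on the ball.

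We now truncate the interaction, as is done for Bose–Hubbard models [13]. In each bond term replace $\phi$ by $\phi\,\mathbf 1(|\phi|\le T^{K+1})$. By the moment bound, the discarded part $X_e$ of a bond $e$ has negligible $\langle X_e^2\rangle_s$ for $s\le T^K$.

Let $O'(t,s)$ be the Heisenberg evolution of $O$ under the truncated dynamics. The Lieb–Robinson bound holds for bounded interactions with unbounded on-site terms [14], which are removed by passing to the interaction picture. It shows that restricting this dynamics to a ball of radius $\rho$ changes $O'(t,s)$ by at most $C\exp(CT^{3K+2}-\rho)$ in norm.

Duhamel's formula then bounds the effect of the truncation on $\langle O\rangle_t$ by

$$\int_0^t\!ds\sum_e|\langle[X_e,O'(t,s)]\rangle_s|\le C\int_0^t\!ds\sum_e\langle X_e^2\rangle_s^{1/2}\min\big(1,e^{CT^{3K+2}-\mathrm{dist}(e,O)}\big).$$

This is negligible on both the torus and the ball. The two truncated evolutions agree up to a negligible error, by the Lieb–Robinson bound with $\rho=T^{3K+3}$. ∎

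### B. Construction of the Normal Form

This section proves Lemma 2. A local term of $V$ has size $\omega^2$, which is much larger than the level spacing $\omega$. The expansion is nevertheless controlled, because each commutator gains a factor $\omega^{-3}$.

*Step 1: truncation.* Let $\Pi_E$ be the eigenprojections of $h$. The polynomial $\mathrm{ad}_h^j\phi$ has weight $j+1$, so (F1) gives

$$\|\Pi_E\phi\Pi_{E'}\|\le C_j(1+\min(E,E'))^{(j+1)/4}|E-E'|^{-j}. \tag{S2}$$

Choose a real $\chi\in C_c^\infty(-1,4)$ equal to 1 on $[0,3]$. Define $\tilde\phi$ from $\chi(h/\omega^4)\,\phi\,\chi(h/\omega^4)$ by deleting all blocks that are not jumps. Each deleted block has norm at most $C_j\omega R^{-j}$. There are polynomially many of them, so the deletion is negligible.

Let $\tilde V$ be $V$ with $\tilde\phi$ in place of $\phi$. It preserves the finite-dimensional space where all $h_x\le4\omega^4$. By (S2), $V-\tilde V$ is negligible on states with all $h_x\le2\omega^4$.

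*Step 2: the classical flow.* We claim that every derivative of the classical one-site flow $\Phi^\tau$ is polynomially bounded in $\tau$, uniformly on bounded sets.

Normalize the energy to $E=P^2/2+|Q|^4/4$, and first take $E$ near 1. Let $L$ be the angular momentum. The variable $v=|Q|^2$ obeys

$$\ddot v=4E-3v^2,\qquad \tfrac12\dot v^2+v^3-4Ev=-2L^2\le0.$$

The barrier of this cubic well has positive height. Hence $v$ is periodic, with a period $\Theta$ that depends smoothly on the initial point.

Each component of $Q$ solves $\ddot Q=-vQ$. The monodromy matrix $\mathsf M\in SL_2(\mathbb R)$ of this equation has a nonzero orbit that is bounded in both time directions. So $|\mathrm{tr}\,\mathsf M|\le2$ and $\|\mathsf M^j\|\le C(1+|j|)$. Write $\Phi^\tau$ as $\mathsf M^j$ followed by evolution over the bounded time $\tau-j\Theta$. The Leibniz rule gives the claim near $E=1$.

For other energies use the scaling $\Phi^\tau=D_\rho\Phi^{\rho\tau}D_\rho^{-1}$, where $D_\rho(Q,P)=(\rho Q,\rho^2P)$. Choose $\rho=\max(E^{1/4},(1+|\tau|)^{-1})$. The rescaled point either has energy 1, or has smaller energy and evolves for a time at most 1. The rescaling costs only powers of $1+|\tau|$.

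*Step 3: commutators.* Write $A(s)=e^{isH_0}Ae^{-isH_0}$. Let $v_1,\dots,v_l$ be local terms of $\tilde V$ or of its time derivatives. We claim that every iterated commutator of $v_1(s_1),\dots,v_l(s_l)$ has norm at most

$$C\omega^{3-l}\big(1+\omega\max_i|s_i|\big)^{p_l}, \tag{S3}$$

with $p_l$ independent of $\eta$ and $\kappa$. The proof is a long-time Egorov argument of the kind used in Ref. [15].

Set $Q=\phi/\omega$, $P=\pi/\omega^2$, $\tau=\omega s$ and $\hbar=\omega^{-3}$. Then $h/\omega^4$ is the $\hbar$-Weyl quantization of the classical energy. By the semiclassical functional calculus [16], $\tilde\phi/\omega$ is, up to a negligible error, the quantization of a symbol bounded in $C_c^\infty$.

The Moyal bracket with the classical energy is exactly the Poisson bracket plus $\hbar^2$ times a third-order differential operator. Iterate Duhamel's formula $l$ times in this last term. By Step 2 and the Calderón–Vaillancourt theorem, $\tilde\phi(s)/\omega$ is the quantization of a symbol whose derivatives are polynomially bounded in $\tau$. The error is at most $\hbar^l$ times a polynomial in $\tau$.

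In the Weyl calculus each commutator gains a factor $\hbar$ and uses finitely many derivatives [16]. The prefactor is therefore $\omega^{2l}\hbar^{l-1}=\omega^{3-l}$, which proves (S3).

*Step 4: elimination of nonresonant terms.* We use spectral filters, as in quasi-adiabatic continuation [17]. Take a real even $f\in C_c^\infty(-1,1)$ equal to 1 near 0. Let $\mathcal P$ and $\mathcal J$ multiply a matrix element with $H_0$ energy difference $\xi$ by

$$f(\xi/\delta\omega)\qquad\text{and}\qquad\frac{1-f(\xi/\delta\omega)}{i\xi},$$

respectively. Both maps preserve Hermiticity, and $i[H_0,\mathcal JA]=(1-\mathcal P)A$. They have the representations

$$\mathcal PA=\int g_0(s)\,A(s/\delta\omega)\,ds,\qquad \mathcal JA=\frac1{\delta\omega}\int g_1(s)\,A(s/\delta\omega)\,ds,$$

with fixed, bounded, rapidly decaying $g_0,g_1$. In particular they preserve supports.

Consider an expression built from the local terms of Step 3 by commutators, $\mathcal P$ and $\mathcal J$. Its *degree* $j$ is the number of factors $\mathcal J$. The expression vanishes unless its total support is connected. By (S3) its norm is at most

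$$C\omega^{2-j}\delta^{-p}. \tag{S4}$$

Only finitely many types of expression occur below, so a single exponent $p=p(r)\ge1$ serves for all of them.

The change of frame $\psi\to e^{iS}\psi$ turns $H_0+\tilde V$ into

$$H_0+e^{i\,\mathrm{ad}_S}\tilde V-\int_0^1e^{iz\,\mathrm{ad}_S}\big(i[H_0,S]+\dot S\big)\,dz. \tag{S5}$$

Put $S=\sum_{j<r}\mathcal JY_j$, with $Y_j$ of degree $j$. For $j<r$, the degree-$j$ part of (S5), apart from $H_0$, is $-(1-\mathcal P)Y_j$ plus an expression in $\tilde V,Y_0,\dots,Y_{j-1}$. Define $Y_j$ to be that expression, starting with $Y_0=\tilde V$. By induction, each term of $Y_j$ contains at most $j+1$ local terms of $\tilde V$ or its derivatives.

Equation (S5) now equals $H_0+Z+\mathcal R$, where $Z=\sum_{j<r}\mathcal PY_j$. This $Z$ has property (a).

By Taylor's formula, $\mathcal R$ consists of at most $C|B|$ terms of degree at least $r$, some of them conjugated by unitaries and integrated. Choose

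$$r=20K+6,\qquad\eta_0=1/(16p).$$

Then $R\le\delta^{-p}\le\omega^{1/4}$, and (S4) gives $\|\mathcal R\|\le C|B|\omega^{3-r}$.

*Step 5: property (b).* Let $X$ be $h_x/\omega$ or $\ell_x$. The terms of $S$ that act on $x$ have total norm at most $C\omega^{5/4}$, and each changes $X$ by at most $CR$.

For such a term $A$, the function $z\mapsto e^{izX}Ae^{-izX}$ has exponential type at most $CR$. It is bounded by $\|A\|$ on the real axis. The Phragmén–Lindelöf theorem gives $\|e^{\pm X/R}Ae^{\mp X/R}\|\le C\|A\|$.

Conjugation by $e^{\pm X/R}$ therefore changes the Hermitian operator $S$ by at most $C\omega^{5/4}$ in norm. It follows that

$$\|e^{\pm X/R}e^{iS}e^{\mp X/R}\|\le\exp(C\omega^{5/4}),$$

and likewise for $e^{-iS}$. A change of $X$ by more than $\omega^2$ thus has amplitude at most $2\exp(C\omega^{5/4}-\omega^2/R)$, which is negligible.

*Step 6: property (c).* Let $\tilde U$ be generated by $H_0+\tilde V$. For $t\le T^K$, Step 4 gives $\|\tilde U-W\|\le CT^{2K}\omega^{3-r}$. Moreover,

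$$\|(U(t)-\tilde U(t))G\|\le\int_0^t\|(V-\tilde V)\tilde U(s)G\|\,ds.$$

On the range of $\tilde U$, the operator $V-\tilde V$ has norm at most $C|B|\omega^2$. By Step 1 and the hypothesis on $G$, the product $(V-\tilde V)WG$ is negligible. Therefore $\|(U-W)G\|\le CT^{4K}\omega^{5-r}\le T^{-K}$. ∎

### C. Gibbs States

Write $V(0)$ as a mass term plus the nonnegative gradient terms $\frac12|\phi_x-\phi_y|^2$. Let $\mathcal U$ be the total potential.

*Second moments.* This step holds for all $N$, and also when any of the gradient terms are removed. The Duhamel two-point function of each component of $\pi_x$ equals $T$. The inequality $\langle A^2\rangle\le(A,A)+\langle[A,[H,A]]\rangle/12T$ [18] gives

$$\langle\pi_x^2\rangle\le NT+\langle\Delta_x\mathcal U\rangle/12T.$$

Combine this with the virial identity $\langle\pi_x^2\rangle=\langle\phi_x\cdot\nabla_x\mathcal U\rangle$. The result is $\langle|\phi_x|^4\rangle\le CT+C\max_y\langle|\phi_y|^2\rangle$. Maximizing over $x$ gives

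$$\langle|\phi_x|^2\rangle\le CT^{1/2}. \tag{S6}$$

*Property (H2).* Let $N=1$. Write $H(0)=H'+H_{X^c}+\Gamma$, where $H'=\sum_{x\in X}(h_x+\frac12m^2(0)\phi_x^2)$ and $\Gamma\ge0$ collects the gradient terms that touch $X$. Denote the partition functions of $H(0)$, $H'$ and $H_{X^c}$ by $\mathcal Z$, $\mathcal Z'$ and $\mathcal Z_{X^c}$.

The Peierls–Bogoliubov inequality and (S6) give $\mathcal Z\ge\mathcal Z'\mathcal Z_{X^c}/C_{|X|}$. Dropping $\Gamma$ in the Feynman–Kac formula then bounds the kernel of the reduced state:

$$0\le\rho_X(\phi,\phi')\le C_{|X|}\,e^{-H'/T}(\phi,\phi')/\mathcal Z'. \tag{S7}$$

The operator norm is monotone on nonnegative kernels, and $\mathcal Z'\ge cT^{3|X|/4}$. Hence $\|\rho_X\|\le C_{|X|}T^{-3|X|/4}$. This gives (H2) with $\gamma=3/4$.

*Property (H1).* Equation (S7) compares position moments with those of a single oscillator, so $\langle\phi_x^{4j}\rangle\le C_jT^j$. Apply stationarity to $A=\frac12h^j(\phi\pi+\pi\phi)h^j$ at the site $x$:

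$$2\langle h^{2j+1}\rangle=6\lambda_N\langle h^j\phi^4h^j\rangle-\langle i[V,A]\rangle.$$

Young's inequality for the symbols and (F2) give

$$6\lambda_Nh^j\phi^4h^j\le h^{2j+1}+C\phi^{8j+4}+C.$$

The commutator has weight $8j+2<8j+4$, so it can be absorbed using (S1) and translation invariance. Therefore $\langle h^{2j+1}\rangle\le C_jT^{2j+1}$, which implies (H1).

*Comparison with the product state.* For any $N$, let $\rho$ be the Gibbs state and let $\rho^0\propto e^{-H_0/T}$. By (S6), the relative entropies satisfy

$$S(\rho\|\rho^0)+S(\rho^0\|\rho)=(\langle V\rangle_{\rho^0}-\langle V\rangle_\rho)/T\le C|\Lambda|T^{-1/2}.$$

A set $X$ has at least $|\Lambda|/|X|^2$ disjoint translates. Relative entropy with respect to a product state is superadditive. Pinsker's inequality therefore gives

$$\|\rho_X-\rho_X^0\|_1\le C|X|T^{-1/4}. \tag{S8}$$

### D. Several Field Components

We prove Theorem 3 by removing the rare resonances from the thermal ensemble. Take $r$ and $\eta=\eta_0$ from Lemma 2, with $K'$ as in the proof of Theorem 1, and take $\kappa$ small.

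*One site.* Let $a=(n,\ell)$. Let $e$ be the classical energy as a function of radial action and angular momentum. It is analytic in the open quadrant and homogeneous of degree $4/3$. The Bohr–Sommerfeld rule for the single radial well [19] gives

$$E_a=e(n+\tfrac12,\ \ell+\tfrac N2-1)+O(1), \tag{S9}$$

uniformly for $a/T^{3/4}$ in compact subsets of the open quadrant.

Put $\nu=\nabla e$. The ratio of angular to radial frequency tends to $1/2$ for nearly radial orbits and to $1/\sqrt6$ for nearly circular ones. It is therefore not constant. By homogeneity and analyticity, the Jacobian of $\nu$ vanishes only on a null set.

Let $\mu$ be the law of $a$ in the state $\rho^0$. Comparison with a harmonic oscillator in each sector gives $E_a\ge c|a|^{4/3}$, so $a/T^{3/4}$ is bounded with high probability. Multiplicities are at most $C(1+\ell)^{N-2}$, and the partition function is of order $T^{3N/4}$. On bounded sets of $a/T^{3/4}$, each label therefore has weight at most $CT^{-3/2}$.

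We can thus choose a compact set $\mathcal K$ in the open quadrant that avoids the zeros of the Jacobian and has $\mu(T^{3/4}\mathcal K)\ge1-\sigma/10$. On $\mathcal K$ the map $\nu$ is a local diffeomorphism. For every $k\in\mathbb Z^2\setminus\{0\}$ and every real $z$, it follows that

$$\mu\big(a\in T^{3/4}\mathcal K:\ |k\cdot\nu(a)-z|\le2\delta^{1/2}\omega\big)\le CR\delta^{1/2}. \tag{S10}$$

*The state.* Define admissible and nearly resonant vectors as in the main text, now with two components per site. Order the sites of the torus. Draw each $a_x$ from $\mu$, conditioned on two events:

- $a_x\in T^{3/4}\mathcal K$;
- no admissible vector whose last site is $x$ is nearly resonant.

There are at most $CR^{2r+2}$ such vectors. By (S10), the conditioning removes weight at most $\sigma/10+CR^{2r+3}\delta^{1/2}\le\sigma/5$.

The resulting labels can be coupled to independent $\mu$-distributed labels so that each site disagrees with probability at most $\sigma/5$. Take the maximally mixed state on each multiplet, and average over translations. By (S8), this state is within $\sigma|X|$ of the Gibbs state on every set $X$.

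*The dynamics.* Let $G$ project onto one sampled configuration in the ball $B$. Its energies are at most $CT\le\omega^4$.

By Lemma 2(b) and (S9), $e^{iS(0)}$ changes each label by at most $CR\omega^2$, up to a negligible error. Each frequency then changes by at most $CR^2$.

In this region a jump changes the labels by at most $CR$, so every transition allowed by Lemma 2(a) is admissible. By construction its energy cost is at least $2\delta^{1/2}\omega-CR^3>\delta\omega$. Hence $Z$ changes no label and acts only within multiplets.

It follows that $W(t)G$ moves each $h_x$ by at most $2\omega^3$, and Lemma 2(c) gives (5). The argument leading to (7) applies to each sampled configuration, with uniform constants. Averaging over the configurations proves (3). ∎
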